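# Oriented Hamilton transversals in tournaments with almost prescribed colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be an oriented path, or a non-directed oriented cycle, with $n$ vertices and $m$ arcs. Chakraborti, Kim, Lee and Seo proved that, for sufficiently large $n$, any tournaments $T_1,\dots,T_m$ on a common set of $n$ vertices contain a copy of $H$ that takes one arc from each tournament. We prove that the order in which the tournaments are used can be prescribed up to an absolute additive constant: the $i$-th arc can be taken from a tournament whose index is within $10^{11}$ of $i$. The error cannot be removed for any $H$ with at least three vertices. The theorem holds for all $n\ge 10^{11}$, and the copy can be found in polynomial time. For the directed path we also determine all collections with no transversal, for every $n$.

## 1. Introduction

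Let $H$ be an oriented path or cycle on the *positions* $1,\dots,n$. Its arcs are $e_1,\dots,e_m$, where $e_i$ joins $i$ and $i+1$ (modulo $n$ for a cycle). Let $T_1,\dots,T_m$ be tournaments on an $n$-set $V$. We call their indices *colours*.

A *transversal copy* of $H$ is a bijection from the positions to $V$, together with a permutation $\varphi$ of $[m]$, such that the image of $e_i$ is an arc of $T_{\varphi(i)}$ for every $i$. Its *displacement* is $\max_i \operatorname{dist}(i,\varphi(i))$. Here $\operatorname{dist}$ is ordinary distance for a path and cyclic distance for a cycle.

### Previous results

Thomason [10] proved that every large tournament contains every oriented Hamilton path and every non-directed Hamilton cycle. Havet and Thomassé [7] found all exceptions for paths. Havet [6] and El Zein [4] sharpened the result for cycles.

To my knowledge, the best transversal results are those of Chakraborti, Kim, Lee and Seo. They treated the directed path for large $n$ in [2], and proved the following in [3].

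> If $n$ is sufficiently large and $H$ is not a directed cycle, then every collection $T_1,\dots,T_m$ contains a transversal copy of $H$.

This gives no control over $\varphi$. The threshold is not specified, and the proof requires $n>2^{2^{5000}}$. The authors ask for the exceptional collections, for algorithmic results, and for a proof that uses the uncoloured theorem as a black box.

For dense graphs, Bowtell, Morris, Pehova and Staden [1] showed that the colours of a Hamilton cycle can be prescribed exactly. Tournaments behave differently. Garlet Milani, Picasarri-Arrieta, Tang and Wu [5] showed that $\lfloor 4n/3-1\rfloor$ tournaments are needed to guarantee even a spanning directed walk with increasing colours. They also showed, in the language of temporal digraphs, that it is NP-hard to decide whether the directed path has a transversal copy of displacement $0$.

### New results

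Put $K=10^{11}$.

**Theorem 1.** *Let $n\ge K$, and let $H$ be an oriented path or a non-directed oriented cycle on $n$ vertices. Then any tournaments $T_1,\dots,T_m$ on a common $n$-set contain a transversal copy of $H$ with displacement at most $K$. Such a copy can be found in deterministic polynomial time.*

Since the colours may be numbered arbitrarily, every prescribed colouring is realised up to an error independent of $n$. Theorem 1 contains both main theorems of [3], with an explicit threshold. Its proof uses the uncoloured path theorem as a black box and uses no result of [2] or [3].

For the directed path we remove the hypothesis that $n$ is large from the existence theorem.

**Theorem 2.** *Any $n-1$ tournaments on a common $n$-set contain a transversal directed Hamilton path, unless $n=3$ and the two tournaments are opposite cyclic triangles.*

The displacement bound in Theorem 1 is best possible up to the value of the constant.

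**Proposition 3.** *For every $H$ with $n\ge3$, some collection has no transversal copy of displacement $0$. For the directed path, some collection has none of displacement at most $1$.*

**Corollary 4.** *Under the hypotheses of Theorem 1, the following hold.*

1. *At least $m!/(2K+1)^m$ permutations $\varphi$ occur in transversal copies of $H$.*
2. *Suppose some pairs (arc of $H$, colour) are forbidden, and each arc and each colour is in at most $m/(4K+2)$ such pairs. Then some transversal copy uses no forbidden pair.*

The constant $K$ is not optimised. I do not determine the optimal displacement, nor the exceptional collections for general $H$.

The proof borrows several ideas. Majority tournaments, splitting at a vertex, and keeping many candidates for the end of a path appear in [2, 3]. Median orders come from [8]. Leaving arcs uncoloured to absorb leftover colours follows [9]. The main new step is Lemma 7. It extends a directed path by a bounded amount, creates arcs that accept *arbitrary* colours, and keeps all remaining vertices reachable while the available colours change.

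## 2. Preliminaries

The arc $e_i$ is *forward* if it points from $i$ to $i+1$, and *backward* otherwise. A *block* is a maximal directed subpath. A *turn* is a position with two outgoing arcs (a *source*) or two incoming arcs (a *sink*). We say that $u$ *dominates* $v$ if $u\to v$.

We use two published results.

**Path Theorem** [7]. *Every tournament contains every oriented Hamilton path, with three exceptions, in which the path is antidirected and has $3$, $5$ or $7$ vertices.* In particular, a tournament on at least $\max(k,8)$ vertices contains every oriented path on $k$ vertices.

**Tree Theorem** [8]. *Every tournament on at least $4k$ vertices contains every oriented tree, and hence every oriented forest, on $k$ vertices.*

A *majority tournament* of a colour set $F$ is a tournament on $V$ each of whose arcs lies in $T_c$ for at least $|F|/2$ colours $c\in F$.

By a *median order* of a tournament we mean a local median order in the sense of [8]. This is an ordering $v_1,v_2,\dots$ such that, for all $i<j$:

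- $v_i$ dominates at least half of $v_{i+1},\dots,v_j$;
- $v_j$ is dominated by at least half of $v_i,\dots,v_{j-1}$.

If a condition fails, moving the offending vertex to the other end of the interval increases the number of forward arcs. So a median order exists and can be found in polynomial time. Every interval of a median order is a median order, and $v_i\to v_{i+1}$ for all $i$.

Moreover, for $i<j$, the vertex $v_i$ reaches $v_j$ in at most two steps within $v_i,\dots,v_j$. Indeed, if $v_j\to v_i$, then the $j-i-1$ intermediate vertices include at least $(j-i)/2$ out-neighbours of $v_i$ and at least $(j-i)/2$ in-neighbours of $v_j$.

We also use the standard insertion argument.

**Insertion.** Let $x_1,\dots,x_k,z$ be distinct vertices of a tournament $T$, with $x_r\to z$ for some $r$. Then either $x_k\to z$, or $x_t\to z\to x_{t+1}$ for some $t\ge r$. Thus $z$ can be appended to, or inserted into, the sequence $x_1\dots x_k$ so that all *new* arcs lie in $T$. A dual statement holds if $z\to x_r$. It follows that a vertex which reaches all others is the first vertex of a directed Hamilton path.

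## 3. Proof of Theorem 2

Call two colours *good* for a $3$-set unless they induce opposite cyclic triangles on it. Among any three colours, some two are good for a given $3$-set.

The cases $n\le2$ are trivial. Let $n=3$, with good colours. If one tournament is transitive, start at its source and order the other two vertices by the other tournament. Otherwise both are the same cyclic triangle, and the path again exists.

Now let $n\ge4$, and use induction. We first record an observation.

$(*)$ *Let $n\in\{5,7\}$. Let $v$ be a vertex, $X$ a set of two other vertices, and $C$ a set of three colours. Suppose that for each $y\notin X\cup\{v\}$ there are distinct $a,b\in C$ such that both vertices of $X$ dominate $v$ in $T_a$, and $v\to y$ in $T_b$. Then the required path exists.*

Indeed, by induction the other $n-3$ vertices have a transversal directed path in the colours outside $C$. Choose $a,b$ for its first vertex $y$, order $X$ by the third colour of $C$, and join the two paths through $v$.

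We may assume that there are a vertex $v$ and distinct colours $a,b$ for which
$$A=\{x: x\to v\text{ in both }T_a\text{ and }T_b\}$$
is nonempty, and has at least two elements if $n=5$. For $n\ne5$, take two colours that agree on some pair of vertices. For $n=5$, take the majority tournament of three colours. Its five in-degrees sum to $10$, so some vertex $v$ has even in-degree. If this is $2$, then $(*)$ applies with $X$ the in-neighbourhood of $v$. Otherwise, after reversing all tournaments if necessary, it is $4$. The pigeonhole principle then gives a pair of colours with $|A|\ge2$.

Let $Y=V\setminus(A\cup\{v\})$.

**Suppose $Y=\emptyset$.** If $n\ne4$, apply induction to $A$ without colour $a$, and append $v$. If $n=4$, let $c$ be the third colour. If $\{a,c\}$ or $\{b,c\}$ is good for $A$, use that pair on $A$ and append $v$. Otherwise $T_a$ and $T_b$ induce the same cyclic triangle on $A$, and any arc of $T_c$ at $v$ extends to the required path.

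**Suppose $Y\ne\emptyset$.** For all $x\in A$ and $y\in Y$, the path $x\to v\to y$ can be coloured with $a$ and $b$ in some order. So it suffices to split the other $n-3$ colours between $A$ and $Y$ and apply induction. This works if neither set has size $3$. It also works if exactly one has size $3$ and the other has size at least $2$, since we can first choose a good pair for the $3$-set. Our choice of $A$ excludes $(|A|,|Y|)=(1,3)$.

There remains the case $|A|=3$, $|Y|\in\{1,3\}$. If $v\to x$ in $T_c$ for some $x\in A$ and some colour $c$, apply $(*)$ with $X=A\setminus\{x\}$ and $C=\{a,b,c\}$.

Otherwise $A$ dominates $v$ in every colour. Find a directed Hamilton path of $Y$ with distinct colours other than $a,b$, and join $v$ to its first vertex using $a$ or $b$. Three colours remain. Use a good pair on $A$, and the last colour on the arc into $v$. ∎

## 4. Arcs that accept every colour

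We shall build a copy of $H$ in which some arcs are left uncoloured. A *cell* is a vertex set $Y$, assigned as a set to $|Y|$ consecutive positions, with the following properties.

- Either $|Y|=2$, or $|Y|\ge4$ and these positions span a directed path.
- The positions immediately before and after are occupied by fixed vertices $x$ and $y$.
- The two *boundary arcs* have been given distinct colours $a$ and $b$. Every vertex of $Y$ is joined to $x$ in $T_a$, and to $y$ in $T_b$, in the directions required by $H$.

The $|Y|-1$ arcs inside a cell are *free*. Given any $|Y|-1$ colours, we can order $Y$ so that its free arcs use exactly these colours. This is trivial for $|Y|=2$ and is Theorem 2 otherwise. The boundary arcs are valid for every order of $Y$.

**Lemma 5.** *For any distinct colours $a,b$ and any directions of the boundary arcs, any eight vertices contain $x$, $y$ and a $2$-set $Y$ forming a cell.*

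*Proof.* Some vertex $x$ has four neighbours in the required direction in $T_a$. Among these four, some vertex $y$ has two neighbours in the required direction in $T_b$. ∎

Let $T$ be a tournament, $R$ a vertex set and $x\notin R$. Call $x$ a *head of $R$ in $T$* if some subtournament of $T$ has a median order $x=v_0,v_1,\dots,v_r$ with
$$R=\{v_1,\dots,v_r\}\setminus D,\qquad |D|\le3,\qquad D\subseteq\{v_k:k\ge8\}.$$

**Lemma 6.** *If $x$ is a head of $R$ in $T$, then $x$ reaches every vertex of $R$ by a directed path in $T[R\cup\{x\}]$ with at most four arcs.*

*Proof.* The vertices $v_k$ with $k\le7$ are reached in at most two steps. Let $v_k\in R$ with $k\ge8$. Consider $v_0,\dots,v_7$, together with the out-neighbours of $v_7$ in $\{v_8,\dots,v_{k-1}\}\setminus D$. These vertices are reached in at most three steps, and there are at least $8+(k-8)/2-3>k/2$ of them. Since $v_k$ has at least $k/2$ in-neighbours among its $k$ predecessors, one of them dominates $v_k$. ∎

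**Lemma 7 (one round).** *Let $x$ be a head of $R$ in a tournament $T^\circ$, with $|R|\ge1500$. Let $T$ be a majority tournament of a set $F$ of at least $10^6$ colours. Then there is a directed path $Q$ from $x$, inside $R\cup\{x\}$ and with at most $1400$ arcs, such that:*

1. *$Q$ contains a cell $Y$ with $4\le|Y|\le148$;*
2. *the boundary arcs and at most two further arcs are given distinct colours from $F$, and all other non-free arcs lie in $T^\circ$ or $T$;*
3. *the last vertex of $Q$ is a head of $R\setminus V(Q)$ in $T$.*

*Proof.* Let $v_1,v_2,\dots$ be a median order of $T[R]$. Lemma 6 gives a directed path in $T^\circ$ from $x$ to $v_1$ whose set $D$ of interior vertices has size at most $3$. From now on, arrows refer to $T$ unless stated otherwise.

Split $[151,1402]$ into four intervals of $313$ integers. One of them, say $[\alpha,\alpha+312]$, contains no index of a vertex of $D$.

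*Choosing the cell.* Consider the $150$ indices in $[\alpha+6,\alpha+155]$. The number of triples $i<k<j$ among them with $v_i\to v_k\to v_j$ is at least
$$\sum_{t=1}^{150}\frac{(t-1)(150-t)}4=\frac14\binom{150}{3}>12\binom{150}{2}.$$
So we can fix $i<j$ in this range such that at least $13$ vertices $z$ of $M=\{v_{i+1},\dots,v_{j-1}\}$ satisfy $v_i\to z\to v_j$.

Call an arc, in either direction, between $M$ and $\{v_i,v_j\}$ *rare* if it lies in at most three colours of $F$. Discard every colour of $F$ that contains a rare arc. At most $3\cdot296<1000$ colours are discarded, so each arc of $T$ lies in at least $0.499|F|$ remaining colours.

Choose distinct remaining colours $a,b$ uniformly at random, and put
$$Y=\{z\in M: v_i\to z\text{ in }T_a\text{ and }z\to v_j\text{ in }T_b\}.$$
Then $\mathbb E|Y|\ge13\cdot0.24>3$. Fix $a,b$ with $|Y|\ge4$.

*Covering everything before $v_i$.* Suppose we have a directed path from $x$ to $v_h$ with vertex set $\{x\}\cup D\cup\{v_1,\dots,v_h\}$, where $h<i$. Initially $h=1$.

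Let $h'>h$ be least with $v_h\to v_{h'}$ and $v_{h'}\notin D$. Since $v_h$ dominates at least four of the next seven vertices, $h'\le h+7$. Consider in increasing order the vertices $v_k\notin D$ with $h<k<h'$. Each dominates the last vertex $v_h$ and is dominated by $v_{k-1}$, which is already on the path. So each can be inserted. Then append $v_{h'}$.

This process first enters $[\alpha,\alpha+312]$ at an index at most $\alpha+6$, and then advances one index at a time. It therefore gives a directed path $Q_1$ from $x$ to $v_i$ with vertex set $\{x\}\cup D\cup\{v_1,\dots,v_i\}$.

*Covering $M\setminus Y$.* Let $Q_2=v_jv_{j+1}\dots v_{j+150}$. Since $|M|\le148$, the median order property gives every $z\in M$ an in-neighbour among $v_{i-150},\dots,v_{i-1}$ and an out-neighbour among $v_{j+1},\dots,v_{j+150}$.

Let $z\in M\setminus Y$. If $z\to v_i$ in $T_a$, insert $z$ into, or append it to, $Q_1-v_i$, using arcs of $T$. Otherwise $v_j\to z$ in $T_b$, and we insert $z$ into, or prepend it to, $Q_2-v_j$. Call the resulting paths $Q_1'$ and $Q_2'$, and set
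$$Q=Q_1'\;v_i\;Y\;v_j\;Q_2'.$$

The arc into $v_i$ is either the last arc of $Q_1$ or an arc of $T_a$ from $M$. In the latter case it is not rare, so it lies in at least four colours of $F$. The same reasoning applies to the arc out of $v_j$. Hence, where necessary, these two arcs can be given distinct colours from $F\setminus\{a,b\}$.

Finally, $Q$ ends at $v_{j+150}$, and $R\setminus V(Q)=\{v_k:k>j+150\}\setminus D$. As $j+157\le\alpha+312$, the last vertex is a head of this set. The number of arcs of $Q$ is at most $j+153\le1400$. ∎

## 5. Two uncoloured lemmas

**Lemma 8.** *Let $P$ be an oriented path on positions $1,\dots,k$ with a turn at $q$. Let $Z,Z'$ be vertex sets in a tournament, not necessarily disjoint, with $|Z|\ge4q$ and $|Z'|\ge4k$. Then $Z\cup Z'$ contains a copy of $P$ that starts in $Z$ and ends in $Z'$.*

*Proof.* By symmetry let $q$ be a source. By the Tree Theorem, embed positions $1,\dots,q-1$ in $Z$ with two alternative vertices $u,u'$ for position $q-1$. This uses $q$ vertices. As $4k-q\ge4(k-q+1)$, we can also embed positions $q+1,\dots,k$ in the rest of $Z'$ with two alternatives $w,w'$ for position $q+1$.

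Name the alternatives so that $u\to u'$ and $w\to w'$. Fill positions $q-1,q,q+1$ with $u',u,w$ if $u\to w$, and with $u,w,w'$ otherwise. ∎

From now on, $L=5000$.

**Lemma 9.** *Let $P$ be an oriented path on $N\ge400L$ positions whose blocks have at most $L$ arcs. Suppose $P$ has a turn among its first $18$ positions and a turn among its last $18$. Let $T$ be a tournament on $N$ vertices, and let $Z,Z'$ be disjoint sets of $250$ vertices. Then $T$ contains a copy of $P$ that starts in $Z$ and ends in $Z'$.*

*Proof.* Outside $Z\cup Z'$, choose a vertex $v$ of maximum out-degree, and then a vertex $v'$ of maximum out-degree within the out-neighbourhood of $v$. There is a set $B$ of exactly $90L$ common out-neighbours of $v$ and $v'$, disjoint from $Z\cup Z'$.

Call a vertex *positive* if it has at least $30L$ out-neighbours in $B$, and *negative* if it has at least $30L$ in-neighbours in $B$. Every vertex has at least one of these types. Any $60L$ vertices of $B$ include a vertex of each type, so $B$ contains at least $30L$ vertices of each type. Fix a positive vertex $u\in B$.

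Any $L+1$ consecutive arcs of $P$ include both directions, and any $2L$ consecutive interior positions include a source. We shall divide the positions, in order, as
$$\Lambda_1,\ p,\ \Lambda_2,\ I^+,\ \Lambda_3,\ I^-,\ \Lambda_4,\ r,\ I,\ p',\ \Lambda_5 .$$
Here $p,r,p'$ are sources, and each interval $\Lambda_i$ has at most $3L+2$ positions.

Choose $p$ with $20\le p<20+2L$, and choose $p'$ symmetrically from the other end. Put $u$ at $p$ and $v'$ at $p'$. By Lemma 8, embed $\Lambda_1$ from $Z$ to the out-neighbourhood of $u$ in $B$. Likewise embed $\Lambda_5$, read backwards, from $Z'$ to the unused part of $B$.

Partition the unused vertices outside $B\cup\{v\}$ into a set $A^+$ of positive vertices and a set $A^-$ of negative vertices. Working from left to right, choose $I^+$, $I^-$ and $r$ so that:

- each of $\Lambda_2,\Lambda_3,\Lambda_4$ has between $L+2$ and $3L+2$ positions, and so has an interior turn;
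- $|A^\pm|+8\le|I^\pm|\le|A^\pm|+L+8$;
- both arcs joining $I^+$ to the rest of $P$ point away from $I^+$, and both arcs joining $I^-$ to the rest of $P$ point towards $I^-$.

There is room for these choices. Indeed, $N\ge|A^+|+|A^-|+90L+2$, so they leave $|I|\ge73L-27$.

Put $v$ at $r$. Enlarge $A^+$ to size $|I^+|$ with unused positive vertices of $B$, and enlarge $A^-$ to size $|I^-|$ with unused negative vertices of $B$. Embed $I^+$ and $I^-$ on these sets by the Path Theorem.

Each vertex placed next to $\Lambda_2$, $\Lambda_3$ or $\Lambda_4$ has at least $30L$ neighbours in $B$ in the required direction. In total, at most $5(3L+2)+2(L+8)+1=17L+27$ vertices of $B$ are ever placed outside $I$. So at least $13L-27\ge4(3L+2)$ of these neighbours are always unused. Hence Lemma 8 embeds $\Lambda_2,\Lambda_3,\Lambda_4$ in turn.

Exactly $|I|$ vertices remain, and all lie in $B$. Embed $I$ on them by the Path Theorem. Since $v$ and $v'$ dominate $B$, this completes the copy. ∎

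## 6. Proof of Theorem 1

### 6.1. Cutting up $H$

We partition the arcs of $H$ into subpaths, alternately called *pieces* and *gaps*.

For each block with at least seven arcs, the block without its first and last arcs is a piece. If $H$ is a cycle with no such block, take any five consecutive arcs as a piece. The remaining arcs form subpaths with no seven consecutive arcs in the same direction. While such a subpath has at least $19$ arcs, cut from its start a gap of seven arcs followed by a piece of five arcs. Whatever remains is a gap.

The partition has these properties.

- Every piece has at least five arcs, and is directed if it has more than five.
- Every gap has at most $18$ arcs.
- A path begins and ends with a gap. We call these two gaps *end gaps*.
- Every other gap has an interior turn. Either it has at least seven arcs, or it begins with the last arc of a block and contains the next arc too.

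We now choose a part $S$ of $H$ to be embedded last.

**Case A: every block has at most $L$ arcs.** Let $S$ be a union of consecutive gaps and pieces that begins and ends with a gap, contains no end gap, and has between $400L$ and $402L$ positions.

**Case B: some block has more than $L$ arcs.** Let $S$ consist of the piece inside one such block and the gaps adjacent to it. If there is only one piece, then $S=H$.

In both cases $S$ has more than $L$ positions.

### 6.2. The colouring rule

Put $W=2\cdot10^{10}$. Partition $[m]$ into intervals, called *windows*, with sizes between $W$ and $2W$. A window is regarded both as a set of colours and as a set of arcs of $H$.

Whenever we begin a piece, a gap or a round at an arc $e_i$, we let $F$ be the set of currently unused colours in the window containing $i$. We then take a majority tournament $T$ of $F$, and call it *fresh*. Non-free arcs taken from $T$ are coloured greedily with unused colours of $F$. In a round, the at most four colours specified in Lemma 7 are assigned first.

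Until the steps labelled "completion" in Section 6.4, the construction will have two properties.

- **(a)** A tournament introduced at $e_i$, and its colour set $F$, are used only for arcs among $e_i,\dots,e_{i+2999}$. At most $3000$ arcs are coloured while it is in use.
- **(b)** At no time are $3000$ consecutive arcs all coloured.

By (a), the colours of a window $J$ are used within a stretch of at most $|J|+3000$ arcs that contains $J$. By (b), the number of unused colours in $J$ is therefore always at least
$$\lfloor |J|/3000\rfloor-3000>6.5\cdot10^6. \tag{1}$$
So Lemma 7 is always applicable to $F$. Moreover, each arc of a tournament in use lies in at least $|F|/2-3000\ge0.49|F|$ unused colours of its set $F$. Thus greedy colouring never fails. Averaging also gives the following.

- **(c)** If a vertex has $600$ given out-neighbours in a tournament in use, then $250$ of them are its out-neighbours in a single unused colour of $F$. The same holds for in-neighbours.

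### 6.3. Embedding everything outside $S$

Treat the pieces outside $S$ in order. For a path, go from left to right. For a cycle, start just after $S$.

For each piece we fill the interior positions. For each of its two end positions we reserve a *tip set* of $250$ vertices. The first and last arcs of the piece are coloured so that any vertex of the corresponding tip set can occupy that end position.

Once the pieces on both sides of a gap outside $S$ have been treated, embed that gap between the two tip sets by Lemma 8, using a fresh tournament. An end gap outside $S$ is embedded in its one adjacent tip set by the Path Theorem, also using a fresh tournament. In either case, release the unused vertices of the tip sets involved. Thus at most three tip sets are reserved when we begin a piece.

Consider a piece with $\ell$ arcs. Let $R$ be the set of vertices that are neither placed nor reserved. As $S$ is still unfilled,
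$$|R|\ge \ell-1+L-750\ge\ell+4000.$$
Take a fresh tournament $T$ and a median order $v_1,v_2,\dots$ of $T[R]$. Apply Lemma 5 to $v_{1801},\dots,v_{1808}$, with two colours of $F$. This fills the first four interior positions with a vertex $x$, a cell of size two, and a vertex $y$.

Each of $x,y$ has at least $890$ in-neighbours among $v_1,\dots,v_{1800}$, and at least $890$ out-neighbours among $v_{1809},\dots,v_{3608}$. If $\ell=5$, two applications of (c) give disjoint tip sets, and the piece is done.

If $\ell>5$, the piece is directed, and by symmetry we may assume it is forward. Use (c) to choose the first tip set among $v_1,\dots,v_{1800}$. The vertex $y$ has an out-neighbour $v_h$ with $1809\le h\le1816$, which we place next. It is a head of $R'=\{v_j:j>h\}$.

Let $k$ denote the number of interior positions of the piece that are still unfilled. Then $|R'|\ge k+2000$. While $k\ge1400$, extend the path by a round of Lemma 7 with a fresh tournament, and remove the placed vertices from $R'$. This preserves the inequality, and the last vertex remains a head of $R'$.

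When $k<1400$, take the median order and the set $D$ witnessing that the last vertex is a head. Fill the $k$ positions by repeatedly moving to the first later out-neighbour outside $D$. Every step advances by one index, except for at most three steps that advance by at most seven. At least $1982$ vertices of the order follow the final vertex, so it has at least $600$ unplaced out-neighbours in $R'$. Choose the last tip set by (c).

Each tournament is used only in its own step and the following round or greedy step, so (a) holds. Every piece and every round contains a cell. A run of coloured arcs therefore has length at most $1400+1400+18+2$, so (b) holds.

When this stage ends, the number of unplaced vertices, including the remaining tips, equals the number of positions of $S$.

### 6.4. Embedding $S$

**Completion in Case A.** Two tip sets remain, one for each end of $S$. Take a fresh tournament at the first arc of $S$, and apply Lemma 9 to the unplaced vertices. By (1), each arc of the resulting path lies in more than $3\cdot10^6$ unused colours of that window. There are fewer than $402L=2.01\cdot10^6$ arcs, so we can colour them greedily.

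**Preparation in Case B.** By symmetry let the long block be forward, running from position $p$ to position $p'$. Let $Z_1$ and $Z_2$ be the tip sets for the start and end of $S$. If either does not exist, reserve an arbitrary set of $250$ unplaced, unreserved vertices in its place. Let $Z=Z_1\cup Z_2$, and let $R$ be the set of all other unplaced vertices.

Take a fresh tournament at $e_p$, and let $x_1$ be the first vertex of a median order of it on $R$. Then $x_1$ is a head of $R\setminus\{x_1\}$. Place $x_1$ *provisionally* at position $p$, and perform rounds of Lemma 7 while at least $1500$ vertices of $R$ remain. By Lemma 6 and insertion, the remaining vertices can then be appended as a directed path in the last tournament. Colour this path greedily.

We obtain a directed path $Q$ with vertex set $R$, containing cells. It stops short of $p'$, by at most $500$ positions. Its arcs are not adjacent to any previously coloured arc, and its runs of coloured arcs have length at most $1400+1500$. So (a), (b) and (1) still hold for the provisional positions.

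**Completion in Case B.** For every window $J$, fix a majority tournament $U_J$ of its currently unused colours. We shall colour fewer than $10^5$ further arcs, each taken from some $U_J$. By (1), this can be done greedily, using a colour of $J$ for an arc taken from $U_J$.

Order each cell of $Q$ provisionally as a directed path in $U_J$, where $J$ contains its first free arc. Write $Q=x_1\dots x_k$. Let $U_i$ denote $U_J$ for the window $J$ containing the provisional position of $x_i$.

Partition $Z$ into sets $G_0,\dots,G_k$ as follows.

- If $z\to x_1$ in $U_1$, put $z$ in $G_0$.
- Otherwise, if $x_k\to z$ in $U_k$, put $z$ in $G_k$.
- Otherwise there is an index $1\le i<k$ with $x_i\to z$ in $U_i$ and $z\to x_{i+1}$ in $U_{i+1}$. Put $z$ in one such $G_i$.

Fix median orders of $U_1[G_0]$ and $U_k[G_k]$. Let $s$ be the first vertex of $G_0$, or $x_1$ if $G_0$ is empty. Let $t$ be the last vertex of $G_k$, or $x_k$ if $G_k$ is empty. Call the first $73$ vertices of $G_0$ and the last $73$ vertices of $G_k$ *protected* (the whole set, if it is smaller).

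**Claim.** *For every set $E\subseteq Z$ of at most $36$ unprotected vertices, we can insert $Z\setminus E$ into $Q$ to obtain a directed path $Q_E$ from $s$ to $t$.*

*Proof.* Every unprotected vertex of $G_0$ has at least $37$ earlier in-neighbours. Every protected vertex of $G_0$ other than $s$ is dominated by its protected predecessor. So, if $G_0$ is nonempty, $s$ reaches every vertex of $U_1[G_0\setminus E]$ and starts a directed Hamilton path of it. Prepend this path to $Q$. Dually, append a path through $G_k\setminus E$ that ends at $t$.

For $0<i<k$ with $G_i\setminus E$ nonempty, put a directed Hamilton path of $U_i[G_i\setminus E]$ between $x_i$ and $x_{i+1}$. If the replaced arc was coloured, release its colour. If it was a free or boundary arc of a cell, fix that cell in its provisional order and colour its remaining free arcs. It then ceases to be a cell.

At most $500$ cells are lost, and at most $500\cdot147+1000$ arcs are newly coloured. ∎

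We now embed the positions of $S$ outside the block, and let $E$ be the set of vertices of $Z$ used for this purpose.

*Suppose first that the two gaps of $S$ are distinct.* Let $S$ end at position $p'+g$, where $0\le g\le17$. If $g=0$, then the block reaches the end of the path $H$, and we put $t$ at $p'$.

If $g\ge1$, then the arc $e_{p'}$ is backward. The set $Z_2$ has at least $104$ unprotected vertices. So it has a set $Z^*$ of $52$ unprotected vertices that are all in-neighbours, or all out-neighbours, of $t$ in $U_k$.

- If they are in-neighbours, put $t$ at $p'$ and embed positions $p'+1,\dots,p'+g$ in $U_k[Z^*]$.
- If they are out-neighbours, put $t$ at $p'-1$ and embed positions $p',\dots,p'+g$ in $U_k[Z^*]$.

Both embeddings exist by the Path Theorem. They use at most $18$ vertices, and they put a vertex of $Z_2$ at the last position of $S$.

Treat the start of $S$ symmetrically, using $Z_1$ and $U_1$. Here $s$ goes to $p$ if it dominates the chosen set, and to $p+1$ if it is dominated by it.

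Now $|E|\le36$. Since the numbers of vertices and positions agree, $Q_E$ exactly fills the positions from that of $s$ to that of $t$.

*Suppose instead that $H$ is a cycle with only one gap.* At most $15$ positions lie outside the block. Among the at least $354$ unprotected vertices of $Z$, choose a set $Z^*$ of $52$ that all have the same relation to $s$ in $U_1$ and the same relation to $t$ in $U_k$. Place $s$ and $t$ by the rules above.

If at least one position lies after $t$ and before $s$, embed these positions, of which there are at most $17$, in $U_k[Z^*]$. Then finish with $Q_E$ as before.

If no position lies between them, then $H$ has exactly one backward arc. Take $E=\emptyset$. If $s\to t$ in $U_k$, this arc completes the copy. Otherwise $t\to s$ closes $Q_\emptyset$ to a directed Hamilton cycle. Since $n\ge K$, the path $Q$ had more than $500$ cells, and one of its first $501$ cells, say $Y$, is still a cell.

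By the Path Theorem, order $Y$ in its tournament $U_J$ so that the first arc is backward and the others are forward. This is possible because $|Y|\ge4$, so this path is not antidirected. Colour these arcs. The resulting cycle has exactly one backward arc. It becomes a copy of $H$ after rotating the positions by less than $10^6$.

### 6.5. Colouring the free arcs

Put $\Delta=2.1\cdot10^6$. In every case we now have a spanning copy of $H$, with cells, whose non-free arcs have distinct colours. It has two further properties.

- **(i)** Each coloured arc is within distance $\Delta$ of the window containing its colour.
- **(ii)** Each window has at least $2\Delta$ unused colours.

In Case A, (i) follows from (a) and the bound on the size of $S$. In Case B, the insertions move the vertices of $Q$ by at most $501$ positions, and the possible rotation moves them by less than $10^6$. Property (ii) follows from (1), because the completion uses fewer than $2.01\cdot10^6$ colours.

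The number of free arcs equals the number of unused colours. Join each free arc to all unused colours in its own window and in the adjacent windows. Adjacency is cyclic only if $H$ is a cycle. We verify Hall's condition.

Take a set of free arcs, and let $\Omega$ be the union of the windows it meets. Let $d$ be the number of boundaries between a window inside $\Omega$ and a window outside it. By (i), at most $d\Delta$ colours of $\Omega$ are used on arcs outside $\Omega$. Hence
$$\#\{\text{free arcs in }\Omega\}\le\#\{\text{unused colours in }\Omega\}+d\Delta.$$
At least $d/2$ windows outside $\Omega$ are adjacent to it. By (ii), they contain at least $d\Delta$ unused colours. So Hall's condition holds, and there is a perfect matching.

Give each cell the colours matched to its free arcs, and order the cell so that it uses these colours, as in Section 4. This yields a transversal copy of $H$. A cell has at most $148$ vertices, so the displacement is at most
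$$\max(2W+\Delta,\;4W+148)<K.$$

Finally, the construction is algorithmic. Majority tournaments, median orders, insertions and the matching take polynomial time. The colours $a,b$ in Lemma 7 can be found by trying all pairs. The Path Theorem, the Tree Theorem, Theorem 2 and Lemma 9 are applied only to vertex sets of bounded size, where exhaustive search takes constant time. ∎

## 7. Proofs of Proposition 3 and Corollary 4

*Proof of Proposition 3.* Let $H$ be a cycle, and let $T$ be transitive. Take $T_i=T$ if $e_i$ is forward, and the reverse of $T$ otherwise. A copy of displacement $0$ would give a directed cycle in $T$.

Next let $H$ be the forward directed path. Let $T$ contain a cyclic triangle that dominates all other vertices. Take $T_i=T$ for $i\ge2$, and obtain $T_1$ from $T$ by reversing the triangle. Any transversal directed Hamilton path begins with the three vertices of the triangle. Its first two arcs go the same way round the triangle, so neither has colour $1$. Its displacement is therefore at least $2$.

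For any other path $H$, take this last collection and reverse $T_i$ whenever $e_i$ is backward. A copy of $H$ with displacement $0$ would give a directed path with displacement $0$ in the original collection. ∎

*Proof of Corollary 4.* (1) For each permutation $\pi$, apply Theorem 1 to $T_{\pi(1)},\dots,T_{\pi(m)}$. This gives a colouring $\varphi=\pi\circ\psi$, where $\psi$ moves each index by at most $K$. There are at most $(2K+1)^m$ such permutations $\psi$, so each $\varphi$ arises from at most that many $\pi$.

(2) Join an index $j$ to a colour $c$ if $c$ is not forbidden for any $e_i$ with $\operatorname{dist}(i,j)\le K$. This balanced bipartite graph has minimum degree at least $m/2$, so it has a perfect matching $j\mapsto\pi(j)$. Apply Theorem 1 to $T_{\pi(1)},\dots,T_{\pi(m)}$. ∎
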